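\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S^1}

\title{The Korn constant of a thin shell with flat points depends on the order of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Korn constant of a clamped shell of thickness $h$ scales like $h$, $h^{4/3}$ and $h^{3/2}$ in the standard elliptic, hyperbolic and parabolic geometries. Harutyunyan found the scaling for certain elliptic shells with flat points, and listed hyperbolic shells with such points among the cases not yet studied. In this work we treat nondegenerate flat points of every order and every type: the Gaussian curvature around them may be negative, positive, or of changing sign. We prove that the Korn constant scales like $h^{2-2/m}$, where $m\geq3$ is the highest order of contact of the mid-surface with its tangent planes. We assume that the asymptotic rays leave the shell and that the punctured mid-surface is infinitesimally rigid. The second assumption follows from the first for analytic surfaces, and neither is needed for elliptic shells or for small patches. In particular, a monkey saddle leaves the exponent $4/3$ unchanged, with no logarithmic loss. Flat points of higher order raise the exponent and attract the optimal displacements.
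\end{abstract}

\tableofcontents

\section{Introduction}

A curved sheet is much harder to deform than a flat sheet of the same thickness, because it can rarely bend without stretching. For a shell $\Omega_h$ of thickness $h$, clamped along its thin edge, this effect is measured by the Korn constant
\begin{equation}\label{1.1}
K(h)=\inf_{\phi}\frac{\|e(\phi)\|^2_{L^2(\Omega_h)}}{\|\nabla\phi\|^2_{L^2(\Omega_h)}},\qquad e(\phi)=\tfrac12(\nabla\phi+\nabla\phi^T).
\end{equation}
In the buckling theory of Grabovsky and Truskinovsky \cite{GT,GH1}, $K(h)$ bounds the critical load from below, up to a constant factor. For plates one has $K(h)\sim h^2$. Grabovsky and Harutyunyan \cite{GH2} obtained $h^{3/2}$ for parabolic shells, and Harutyunyan \cite{H1} obtained $h$ for elliptic and $h^{4/3}$ for hyperbolic ones. Yao \cite{Y1,Y2} removed the assumption of global principal coordinates; in the hyperbolic case he works with so-called non-characteristic regions. Chen and Yao \cite{CY1,CY2} obtained $h^{4/3}$ for certain shells whose Gaussian curvature changes sign.

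Much less is known when the mid-surface has a \emph{flat point}, where both principal curvatures vanish. Such points are often forced. For instance, on a surface of nonpositive curvature, every point with threefold rotational symmetry is flat. The closest earlier result is due to Harutyunyan \cite{H2}. He considers elliptic shells that are given by one patch of principal coordinates, are short in one direction, and satisfy a bound on the gradient of the ratio of the principal curvatures. He proves $K(h)\sim h^{3/2}$ when the curvatures vanish quadratically, and indicates the exponent for other orders. The introduction of \cite{H2} names hyperbolic shells with points of zero curvature, and shells of sign-changing curvature, as unstudied. To our knowledge, no sharp lower bound has since been obtained at an isolated flat point in either setting. The monkey saddle appears as an example in \cite{Y2}, but with its centre removed.

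We follow the scheme that Harutyunyan and Rodrigues \cite{HR} used for cylinders whose cross-section has points of zero curvature, and that also appears in \cite{H2}. One proves an estimate whose weight vanishes with the curvature, recovers a small neighbourhood of the zero set by the Poincar\'e inequality, and tests sharpness by an Ansatz concentrated in that neighbourhood. In those works the weighted estimate comes from the convexity of the surface. At a saddle-like flat point the governing equation is hyperbolic, and finding the weighted estimate is the main task. We obtain it in three steps.
\begin{itemize}
\item[(i)] We construct a homogeneous multiplier from the dynamics of the asymptotic directions around the flat point. This is possible for the weight $r^b$ when $d/4-1<b<d/2-1$, where $d$ is the order of the point and $r$ is the distance to it.
\item[(ii)] We remove the lower order term, which is scale invariant and hence not compact, by a Fourier transform in $\log r$.
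\item[(iii)] We smooth the normal displacement on the variable scale $(hr^{3-d})^{1/3}$. This costs nothing in the exponent when $b\leq d/3-1$.
\end{itemize}
The ranges in (i) and (iii) overlap for every $d$. Multipliers for equations of mixed type go back to Morawetz \cite{Mo}. The lower threshold in (i) is of the kind found by Melrose \cite{Me} at radial points, and (ii) adapts Kondratiev's method for conical points \cite{Ko}.

Section 2 collects the facts about shells and about propagation of singularities that we use. Section 3 states the results, and Section 4 proves them. Flat points of order three are critical for the method and need two explicit multipliers, which are given in the Appendix.

\section{Rigidity of thin shells}

\subsection{The shell and the strain of its mid-surface}

Let $M\subset\R^3$ be a connected oriented $C^\infty$ surface with unit normal $\nu$, second fundamental form $\Pi=\nabla\nu$ and Gaussian curvature $\kappa=\det\Pi$. Let $S\Subset M$ be a Lipschitz domain with nonempty boundary. We set
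$$\Omega_h=\{x+t\nu(x):x\in S,\ |t|<h/2\}.$$
The infimum in \eqref{1.1} is taken over nonzero elements of the space $V_h$ of fields in $H^1(\Omega_h;\R^3)$ that vanish on the edge $x\in\partial S$. Unmarked norms are $L^2$ norms on $M$ or in a chart. Constants $C$ do not depend on $h$ or on the displacement.

We write a displacement of $M$ as $u=v+w\nu$ with $v$ tangential. Its strain is
$$\gamma(u)=\sym\nabla v+w\Pi,\qquad\text{so that}\qquad \gamma(u)(\tau,\tau)=\tau\cdot\partial_\tau u .$$
For compactly supported $v$, integration by parts gives $2\|\sym\nabla v\|^2=\|\nabla v\|^2+\|\dv v\|^2-\int\kappa|v|^2$. Hence, for supports in a fixed compact set,
\begin{equation}\label{2.1}
\|v\|_{H^1}\leq C\big(\|\gamma(u)\|+\||\Pi|w\|+\|v\|\big).
\end{equation}

\subsection{The compatibility equation}

The tensor $\cof\Pi$ is divergence free by the Codazzi equations. The Ricci identity gives $\dv\dv\cof(\sym\nabla v)=-\dv(\kappa v)$. Therefore
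\begin{equation}\label{2.2}
Pw:=\dv(\cof\Pi\,\nabla w)=\dv\dv\cof\gamma(u)+\dv(\kappa v).
\end{equation}
We will also use the classical local form of this equation. If $\gamma(u)=0$ and $M$ is locally the graph of a function $f$ in the direction $e$, then
\begin{equation}\label{2.3}
\cof\nabla^2f:\nabla^2(u\cdot e)=0.
\end{equation}

\subsection{Rays}

Let $p(x,\xi)=\cof\Pi(x)(\xi,\xi)$, and let $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$. A \emph{ray} is an integral curve of $H_p$ in $\{p=0,\ \xi\neq0\}$ lying over non-flat points. Where $\kappa<0$, rays project to asymptotic curves. Where $\kappa>0$, there are none. At an ordinary parabolic point a ray passes from one asymptotic family to the other. Up to parametrization, rays are unchanged when $p$ is multiplied by a nonvanishing function, so \eqref{2.2} and \eqref{2.3} have the same rays.

We need the following standard results. For (i), see the elliptic and propagation estimates in \cite[Appendix E]{DZ}. For (ii), see \cite[Theorem 8.6.1]{Ho} and \cite{Ha,Sj}.

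\begin{theorem}\label{th:prop}
Let $L$ be a second order differential operator with smooth coefficients and real principal symbol on a manifold $M'$.
\begin{itemize}
\item[(i)] Let $N\subset M'$ be compact and $O\subset M'$ open. Suppose that every null bicharacteristic starting over $N$ reaches $O$ in one of the two time directions. Then there is a compact $N'\subset M'$ such that
$$\|w\|_{H^1(N)}\leq C\big(\|Lw\|_{L^2(N')}+\|w\|_{L^2(N')}\big)$$
for all $w\in H^2_{loc}(M')$ vanishing in $O$.
\item[(ii)] If $M'$ and $L$ are real analytic and $Lw=0$, then the analytic wave front set of $w$ lies in the characteristic set and is invariant under the Hamilton flow.
\end{itemize}
\end{theorem}

\section{Problem setting and main results}

Near a flat point $z$ we write $M$ as a graph over its tangent plane. We use the coordinates $x$ of that plane, with $r=|x|$ and $B_\delta(z)=\{r<\delta\}$.

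\begin{definition}
The flat point $z$ has \emph{order} $d=d_z\geq3$ if $M$ is the graph of $f=f_d+O(r^{d+1})$, where $f_d\neq0$ is a homogeneous polynomial of degree $d$. It is \emph{nondegenerate} if all zeros of $\det\nabla^2f_d$ on the unit circle are simple. There may be no zeros at all.
\end{definition}

Nondegenerate polynomials form an open and dense set in each degree. Examples are $\operatorname{Re}(x_1+ix_2)^d$, with negative curvature, $|x|^{2j}$ for $j\geq2$, with positive curvature, and $x_1^3+x_2^3$, with curvature of both signs.

Let $Z$ be the set of flat points in $\overline S$. Throughout, we assume that $Z$ is a nonempty finite subset of $S$ consisting of nondegenerate flat points, and we put
$$m=\max_{z\in Z}d_z.$$
After shrinking $M$, it has no other flat points. The global hypotheses are the following.
\begin{itemize}
\item[(N)] Every ray starting over $\overline S\setminus Z$ leaves $\overline S$ in at least one time direction.
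\item[(R)] If $u\in H^1_{loc}(M\setminus Z;\R^3)$ vanishes outside $\overline S$ and $\gamma(u)=0$, then $u=0$.
\end{itemize}

\begin{theorem}\label{th:main}
Assume one of the following:
\begin{itemize}
\item[(i)] conditions (N) and (R) hold;
\item[(ii)] $S\subset B_{\delta'}(z)$, where $z\in Z$ and $\delta'>0$ is small enough, depending only on $M$ and $z$.
\end{itemize}
Then, for all small $h$,
\begin{equation}\label{3.1}
C_1h^{2-2/m}\leq K(h)\leq C_2h^{2-2/m}.
\end{equation}
Suppose moreover that $m\geq4$. Let $\Omega_h^R$ be the part of the shell lying over the points at distance more than $Rh^{1/m}$ from all flat points of order $m$. There is $b>0$ such that, for all $R\geq1$ and $\phi\in V_h$,
\begin{equation}\label{3.2}
\|\nabla\phi\|_{L^2(\Omega_h^R)}\leq C\big(R^{-b}+o(1)\big)\,h^{1/m-1}\|e(\phi)\|_{L^2(\Omega_h)},
\end{equation}
where $o(1)\to0$ as $h\to0$, uniformly in $R$ and $\phi$.
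\end{theorem}

Estimate \eqref{3.2} says that every family realizing the scaling \eqref{3.1} concentrates, on the scale $h^{1/m}$, at the flattest points. The next theorem verifies the hypotheses.

\begin{theorem}\label{th:ex}
If $M$ is real analytic, then (N) implies (R). Both conditions, and hence \eqref{3.1}, hold in each of the following cases.
\begin{itemize}
\item[(i)] $\kappa>0$ on $\overline S\setminus Z$.
\item[(ii)] $S$ is the graph of a nondegenerate homogeneous polynomial of degree $m\geq3$ over a bounded Lipschitz domain containing the origin.
\item[(iii)] $M$ is a simply connected minimal surface, and no asymptotic arc in $\overline S$ joins two different flat points.
\end{itemize}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Curvature around the flat point & Earlier results & This work\\
\hline
Positive & $h^{2-2/m}$ for special shells \cite{H2} & $h^{2-2/m}$\\
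Negative & none & $h^{2-2/m}$\\
Changing sign & none & $h^{2-2/m}$\\
\hline
\end{tabular}
\caption{The Korn constant in the presence of a flat point of order $m$, under the hypotheses of Theorem~\ref{th:main}.}
\end{table}

\begin{remark}
For $m=3$ the exponent is $4/3$, as for a hyperbolic shell without flat points. Condition (N) excludes closed rays, rays that run into flat points at both ends, and parabolic points at which the asymptotic direction is tangent to the parabolic curve. We make no claim about such shells, or about degenerate flat points. For non-analytic surfaces outside Theorem~\ref{th:main}(ii) and Theorem~\ref{th:ex}(i), condition (R) remains a hypothesis.
\end{remark}

The main ingredient of the proof is a weighted estimate at a single flat point.

\begin{theorem}\label{th:loc}
Let $z$ be a nondegenerate flat point of order $d$. If $d=3$, let $b=0$. If $d\geq4$, let $b\in(d/4-1,d/2-1)$ lie outside a countable set determined by $f_d$. Then there are $\delta,C>0$ such that
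\begin{equation}\label{3.3}
\|r^b\nabla w\|\leq C\|r^{b+3-d}Pw\|
\end{equation}
for all $w\in H^2$ with compact support in $B_\delta(z)$.
\end{theorem}

Finally, let $L_0$ be an elasticity tensor that is positive definite on symmetric matrices, and let $\sigma_h$ be a symmetric stress field. The constitutively linearized buckling load of \cite{GT,GH1} is
$$\lambda_{cl}(h)=\inf\frac{\int_{\Omega_h}\langle L_0e(\phi),e(\phi)\rangle}{-\int_{\Omega_h}\langle\sigma_h,\nabla\phi^T\nabla\phi\rangle},$$
where the infimum is over the $\phi\in V_h$ for which the denominator is positive.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem~\ref{th:main}, and let $z\in Z$ have order $m$. Suppose that the fields $\sigma_h$ are uniformly bounded and that, for each $R$, $\sup_{|y-z|<Rh^{1/m}}|\sigma_h(y)-\sigma_0|\to0$. Suppose also that $\sigma_0\nu(z)=0$ and that $\sigma_0$ has a negative eigenvalue. Then $\lambda_{cl}(h)\sim h^{2-2/m}$.
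\end{corollary}

In particular $\lambda_{cl}^2/K\to0$. This is the condition under which \cite{GH1} identifies $\lambda_{cl}$ with the buckling load of a trivial branch. We do not construct such a branch here.

\section{Proof of the main results}

\subsection{The multiplier at a flat point}

Fix a nondegenerate flat point of order $d$. In the graph coordinates, $P$ is a smooth nonvanishing multiple of $\dv(a\nabla\,\cdot\,)$, where $a=(1+|\nabla f|^2)^{-1}\cof\nabla^2f$. In this subsection and the next we drop that multiple. Put
$$a_0=\cof\nabla^2f_d,\qquad P_0=\dv(a_0\nabla\,\cdot\,),\qquad p_0=a_0(\xi,\xi).$$
Then
\begin{equation}\label{4.1}
|a-a_0|+r|\nabla(a-a_0)|\leq Cr^{d-1}.
\end{equation}
For a vector field $X$ and a function $\psi$, integration by parts gives
\begin{equation}\label{4.2}
\int Pw\,(X\cdot\nabla w+\psi w)=\int\big[Q(\nabla w)-\psi\,a(\nabla w,\nabla w)-w\,a(\nabla\psi,\nabla w)\big],
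\end{equation}
where
\begin{equation}\label{4.3}
Q(\xi)=\big[\tfrac12\dv(Xa^{ij})-a^{ik}\partial_kX^j\big]\xi_i\xi_j .
\end{equation}
Let $Q_0$ be the same form with $a_0$ in place of $a$. On the cone $p_0=0$ we have $Q_0=-\frac12H_{p_0}(X\cdot\xi)$.

\begin{lemma}\label{lem:mult}
Let $d\geq4$ and $d/4-1<b<d/2-1$. There are $X$ and $\psi$, smooth in $\R^2\setminus\{0\}$ and homogeneous of degrees $2b+3-d$ and $2b+2-d$, such that
$$Q_0(\xi)-\psi\,p_0(x,\xi)\geq c\,r^{2b}|\xi|^2\qquad\text{for some }c>0.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: the flow of directions.} This step is valid for every $d\geq3$. Write $x=e^t(\cos\theta,\sin\theta)$ and $f_d=e^{dt}F(\theta)$. Let $\zeta=(\tau,\eta)$ be dual to $(t,\theta)$, so that $\tau=x\cdot\xi$. Then $p_0=e^{(d-4)t}q$, where
$$q=(F''+dF)\tau^2-2(d-1)F'\tau\eta+d(d-1)F\eta^2 .$$
The determinant of the form $q$ is
$$\mathcal D=d(d-1)F(F''+dF)-(d-1)^2F'^2,$$
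which equals $\det\nabla^2f_d$ on the unit circle. Its zeros are simple. Hence the zeros of $F$ are simple, and $\mathcal D<0$ at them. At a zero of $\mathcal D$ the form $q$ has rank one, and $q_\theta\neq0$ on its kernel. It follows that
$$\Sigma=\{(\theta,\zeta):q=0,\ |\zeta|=1\}$$
is a smooth compact one-dimensional manifold, possibly empty.

On $q=0$, the field $H_{p_0}$ is a positive multiple of
$$H_q=q_\tau\partial_t+q_\eta\partial_\theta-q_\theta\partial_\eta .$$
This field conserves $\tau$, and $H_q/|\zeta|$ induces a vector field $V$ on $\Sigma$. We have $V=0$ exactly when $q_\eta=0$ and $\tau q_\theta=0$. If $q=q_\eta=0$ and $\tau\neq0$, then Euler's identity gives $q_\tau=0$. In that case $\zeta$ lies in the kernel of $q$, so $q_\theta\neq0$. Thus the zeros of $V$ are the points of $\Sigma$ with $\tau=0$, that is,
$$F(\theta_0)=0,\qquad \zeta=(0,\pm1).$$
At such a point $q_\tau=-2(d-1)F'\eta\neq0$ and $-\eta q_\theta=\frac d2q_\tau$. Nearby on $\Sigma$ one has $\tau=\frac d2(\theta-\theta_0)\eta+O((\theta-\theta_0)^2)$, and so
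\begin{equation}\label{4.4}
V\theta=-\tfrac d2\,q_\tau\,(\theta-\theta_0)+O((\theta-\theta_0)^2).
\end{equation}
The zero is therefore a sink if $q_\tau>0$ and a source if $q_\tau<0$.

Now consider a component of $\Sigma$ without zeros of $V$. It is a periodic orbit with $\tau\neq0$. Since $\tau$ is conserved, $\zeta$ returns to its initial value after one turn. Euler's identity $\nabla^2f_d\,x=(d-1)\nabla f_d$ gives
$$H_{p_0}f_d=\frac{2}{d-1}\,\tau\det\nabla^2f_d .$$
On the orbit the determinant is negative except at finitely many points, so $f_d=e^{dt}F(\theta)$ is strictly monotone. Hence the increment $\Delta t$ of $t$ over one turn is not zero.

\textbf{Step 2: an increasing function.} Put $k=2b+2-d$. The bounds on $b$ say that $-d/2<k<0$. For a function $A$ on $\Sigma$, extended to be homogeneous of degree zero in $\zeta$, we have
$$H_q(e^{kt}|\zeta|A)=e^{kt}|\zeta|^2(VA+\chi A),\qquad \chi=(kq_\tau-\eta q_\theta)|_\Sigma .$$
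We construct $A$ with $VA+\chi A>0$.

At a zero of $V$ we have $\chi=(k+d/2)q_\tau$. By \eqref{4.4}, this is positive at sinks and negative at sources. Take $A=1$ near the sinks and $A=-1$ near the sources. On an arc from a source to a sink, let $E>0$ solve $VE=\chi E$. Then
$$V(EA)=E(VA+\chi A).$$
The function $EA$ is negative and increasing near the source, and positive and increasing near the sink. We extend it smoothly over the arc with $V(EA)>0$, and this defines $A$.

On a periodic orbit, the integral of $\chi$ over one period is the increment of $\log(e^{kt}|\zeta|)$, which equals $k\Delta t\neq0$. Let $\bar\chi\neq0$ be the time average of $\chi$, and let $g$ be a periodic solution of $Vg=\bar\chi-\chi$. Then $A=\bar\chi e^g$ satisfies $VA+\chi A=\bar\chi^2e^g>0$.

The map $\zeta\mapsto-\zeta$ reverses $V$ and changes the sign of $\chi$. Replacing $A$ by $A(\theta,\zeta)-A(\theta,-\zeta)$, we may thus assume that $A$ is odd.

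\textbf{Step 3: the vector field.} We claim that on $q=0$ one has
$$|\zeta|A=X_0(\theta)\tau+X_1(\theta)\eta$$
with smooth $X_0,X_1$. By a partition of unity it suffices to prove this locally in $\theta$. Where $\mathcal D>0$ there is no condition. Where $\mathcal D<0$ we prescribe a linear form on two distinct lines.

Near a zero of $\mathcal D$, diagonalize $q=\mu_1(\theta)\zeta_1^2+\mu_2(\theta)\zeta_2^2$, where $\mu_1\neq0$ and $\mu_2$ has a simple zero. Then $y=\zeta_1/\zeta_2$ is a local coordinate on $\Sigma$, and $y^2=-\mu_2/\mu_1$ is a smooth function of $\theta$. Since $A$ is odd, $|\zeta|A=\zeta_2G(y)$ with $G$ smooth. By Whitney's theorem on even functions \cite{Wh}, $G(y)=G_0(y^2)+yG_1(y^2)$ with smooth $G_0,G_1$. This proves the claim.

Define $X$ by $X\cdot\xi=-e^{kt}(X_0\tau+X_1\eta)$. It is homogeneous of degree $k+1$, and $Q_0(\xi)>0$ whenever $p_0=0$ and $\xi\neq0$. By Finsler's lemma \cite{Fi}, at each point of the unit circle there is a number $\psi$ for which $Q_0-\psi p_0$ is positive definite. This condition is open, and it is convex in $\psi$. So $\psi$ can be chosen smooth on the circle. We extend it to be homogeneous of degree $k$.
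\end{proof}

Insert these multipliers in \eqref{4.2}. By \eqref{4.1}, replacing $a_0$ by $a$ changes the form $Q_0-\psi p_0$ by $O(r^{2b+1})|\xi|^2$. For small $\delta$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{4.5}
\|r^b\nabla w\|\leq C\big(\|r^{b+3-d}Pw\|+\|r^{b-1}w\|\big),\qquad w\in C_c^\infty(B_\delta\setminus\{0\}).
\end{equation}
The same estimate holds for $P_0$ and all $w\in C_c^\infty(\R^2\setminus\{0\})$.

\subsection{The weighted estimate}

A computation in polar coordinates gives $P_0(r^sW(\theta))=r^{s+d-4}P(s)W$, where
$$P(s)W=d(d-1)F(W''+sW)-2(d-1)(s-1)F'W'+s(s-1)(F''+dF)W .$$

\begin{lemma}\label{lem:ind}
Let $d\geq4$. The set of $s$ for which $P(s)W=0$ has a nonzero solution $W\in H^1(\Sb)$ is discrete in the half-plane $\operatorname{Re}s<1-d/4$.
\end{lemma}

\begin{proof}
Each zero $\theta_j$ of $F$ is a regular singular point of the equation, with exponents $0$ and $1+2(s-1)/d$. In our half-plane the second exponent has real part less than $1/2$, so it is not a positive integer. The Frobenius series therefore gives a solution $W_j$ that is analytic at $\theta_j$ and has $W_j(\theta_j)=1$. It is defined on the two adjacent arcs and is holomorphic in $s$.

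Let $W\in H^1(\Sb)$ be a solution. On either side of $\theta_j$, the Wronskian of $W$ and $W_j$ is a multiple of $|F|^{2(s-1)/d}$. The Wronskian is square integrable near $\theta_j$, and this power is not. So the Wronskian vanishes, and continuity gives $W=c_jW_j$ on both sides of $\theta_j$. In particular $W$ is smooth.

Solutions in $H^1(\Sb)$ thus correspond to vectors $(c_j)$ for which $c_jW_j$ and $c_{j+1}W_{j+1}$ have the same value and derivative at the midpoint of their common arc. This is a finite homogeneous linear system with holomorphic coefficients. If $F$ has no zeros, periodicity is a system of the same kind for the initial data. In both cases a nonzero solution exists either for a discrete set of $s$ or for all $s$ in the half-plane.

To exclude the second possibility, fix $b$ as in Lemma~\ref{lem:mult}, and let $W\neq0$ be a solution with $\operatorname{Re}s=-b$. Apply \eqref{4.5} for $P_0$ to $w=\chi_0(t/T)r^sW$, where $\chi_0\neq0$ is smooth and compactly supported. The square of the term containing $P_0w$ is $O(1/T)$. Dividing the squared estimate by $T$ and letting $T\to\infty$, we obtain $|s|\|W\|\leq C\|W\|$. Hence there is no solution when $|\operatorname{Im}s|$ is large.
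\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
The case $d=3$ is proved in the Appendix. Let $d\geq4$. We discard the countably many $b$ for which the line $\operatorname{Re}s=-b$ meets the set in Lemma~\ref{lem:ind}.

We have $b>0$, and $H^2$ functions are bounded. So cutting off near the origin and mollifying approximates $w$ in the norm $\|r^{b-1}w\|+\|r^b\nabla w\|+\|r^{b+1}\nabla^2w\|$. We may therefore assume $w\in C_c^\infty(B_\delta\setminus\{0\})$.

Let $\epsilon>0$ and $s=-b+i\sigma$. The operators $P(s):H^1(\Sb)\to H^{-1}(\Sb)$ are injective and depend continuously on $\sigma$. Since $H^1(\Sb)$ embeds compactly in $L^2(\Sb)$, the usual contradiction argument gives
$$\|W\|\leq\epsilon\|W\|_{H^1}+C_\epsilon\|P(s)W\|_{H^{-1}}\qquad\text{for }|\sigma|\leq1/\epsilon .$$
For $|\sigma|>1/\epsilon$ we have $\|W\|\leq\epsilon\|\sigma W\|$. Apply these bounds to the Fourier transform in $t$ of $e^{bt}w$. The transform of $r^{b+4-d}P_0w$ is $P(s)$ applied to that of $e^{bt}w$. Writing $\|\cdot\|_{-1}$ for the norm of $H^{-1}(\R_t\times\Sb)$, we get from Plancherel's theorem
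\begin{equation}\label{4.6}
\|r^{b-1}w\|\leq C\epsilon\big(\|r^b\nabla w\|+\|r^{b-1}w\|\big)+C_\epsilon\|r^{b+4-d}P_0w\|_{-1}.
\end{equation}

For $g\in H^1(\R\times\Sb)$, integration by parts and \eqref{4.1} give
\begin{align*}
\Big|\int g\,r^{b+4-d}(P-P_0)w\,dt\,d\theta\Big|
&=\Big|\int(a-a_0)\big(\nabla w,\nabla(g\,r^{b+2-d})\big)dx\Big|\\
&\leq C\delta\|r^b\nabla w\|\,\|g\|_{H^1(\R\times\Sb)} .
\end{align*}
Consequently
$$\|r^{b+4-d}P_0w\|_{-1}\leq\|r^{b+3-d}Pw\|+C\delta\|r^b\nabla w\|.$$
Combine this with \eqref{4.5} and \eqref{4.6}. Choosing first $\epsilon$ and then $\delta$ small, we obtain \eqref{3.3}.
\end{proof}

\subsection{Korn's inequality: Ansatz free lower bounds}

If $m=3$, put $\beta=1/3$. If $m\geq4$, choose $\beta\in(1/4,1/3)$ so that
$$b_z=\beta d_z-1$$
is admissible in Theorem~\ref{th:loc} for every $z\in Z$ with $d_z\geq4$. This excludes only countably many $\beta$. At points of order three put $b_z=0$. In all cases
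$$\beta\geq1/m,\qquad 0\leq b_z\leq d_z/3-1 .$$
Fix $\delta$ so that the discs $B_\delta(z)$ are disjoint and \eqref{3.3} holds in each of them. Define the weights
$$\rho=r^{b_z},\qquad\omega=r^{b_z+3-d_z}\qquad\text{in }B_\delta(z),$$
and set $\rho=\omega=1$ elsewhere. For $u=v+w\nu$ with $v\in H^1$ and $w\in H^2$, put
$$E_h(u)=\|\gamma(u)\|+h\|w\|_{H^2},\qquad \mathcal N(u)=\|\rho\nabla w\|+\||\Pi|w\|+\|v\|_{H^1}.$$
Let $S_\epsilon$ be the $\epsilon$-neighbourhood of $S$ in $M$.

\medskip\noindent\textbf{Step 1: the global weighted estimate.} We claim that for some $\epsilon_0>0$ and all $w\in H^2$ supported in $S_{2\epsilon_0}$,
\begin{equation}\label{4.7}
\|\rho\nabla w\|\leq C\big(\|\omega Pw\|+\||\Pi|w\|\big).
\end{equation}
In case (ii) of Theorem~\ref{th:main}, this is \eqref{3.3}. In case (i), let $N$ be a compact neighbourhood of $\overline S$ with the discs $B_{\delta/2}(z)$ removed. By (N), continuous dependence on initial data and compactness, there is $\epsilon_0>0$ such that every ray starting over $N$ reaches the complement of $\overline{S_{2\epsilon_0}}$. We take $\epsilon_0$ so small that $S_{2\epsilon_0}$ lies in the chosen neighbourhood.

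Apply Theorem~\ref{th:prop}(i) on $M'=M\setminus Z$. Both $\omega$ and $|\Pi|$ are bounded below on $N'$, so $\|w\|_{H^1(N)}$ is bounded by the right-hand side of \eqref{4.7}. Next apply \eqref{3.3} to $\chi w$, where $\chi$ is a cutoff in $B_\delta(z)$ equal to one on $B_{\delta/2}(z)$. The commutator $[P,\chi]w$ is controlled by $\|w\|_{H^1(N)}$. This proves \eqref{4.7}.

\medskip\noindent\textbf{Step 2: smoothing on a variable scale.} We show that for small $h$ and $u$ supported in $S_{\epsilon_0}$,
\begin{equation}\label{4.8}
\mathcal N(u)\leq C\big(h^{\beta-1}E_h(u)+\||\Pi|w\|+\|v\|\big).
\end{equation}
Put $r_z=h^{1/d_z}$. Choose a smooth partition of unity $\{\chi_\alpha\}$ on $S_{2\epsilon_0}$ with bounded overlap, consisting of the following pieces.
\begin{itemize}
\item For each $z$, one inner piece supported in $B_{4r_z}(z)$. We set $r_\alpha=r_z$ for it.
\item For each $z$, pieces supported in dyadic annuli $r_\alpha/2<r<2r_\alpha$, with $r_z\leq r_\alpha\leq\delta/4$.
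\item Finitely many pieces that do not depend on $h$ and are supported in charts away from $Z$. We set $r_\alpha=1$ for them.
\end{itemize}
We require $|\nabla^j\chi_\alpha|\leq Cr_\alpha^{-j}$ for $j=1,2$. Below, $d$ and $b$ stand for $d_z$ and $b_z$; their values are irrelevant when $r_\alpha=1$. Define
$$\ell_\alpha=(hr_\alpha^{3-d})^{1/3}.$$
Since $r_\alpha\geq r_z$ and $b\leq d/3-1$, the choice of $b$ gives
\begin{equation}\label{4.9}
\ell_\alpha\leq r_\alpha,\qquad r_\alpha^b\ell_\alpha\leq h^\beta,\qquad r_\alpha^{3-d}\ell_\alpha^{-2}=\ell_\alpha/h .
\end{equation}
For the inner pieces put $w_\alpha=w$. For the others, let $w_\alpha$ be the convolution of $w$, in the chart, with an even mollifier of radius $\ell_\alpha/10$. Set $w^h=\sum\chi_\alpha w_\alpha$. For small $h$ it is supported in $S_{2\epsilon_0}$.

Consider a piece that is not inner. In the next three displays, norms on the left are taken over $\operatorname{supp}\chi_\alpha$, and norms on the right over its $\ell_\alpha/10$-neighbourhood. These neighbourhoods also have bounded overlap. First,
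$$\|w_\alpha-w\|+\ell_\alpha\|\nabla(w_\alpha-w)\|\leq C\ell_\alpha^2\|w\|_{H^2}.$$
The coefficients of $P$ are $O(r_\alpha^{d-2})$ and their gradients are $O(r_\alpha^{d-3})$. It follows that
$$\|[P,\chi_\alpha](w_\alpha-w)\|\leq Cr_\alpha^{d-3}\ell_\alpha\|w\|_{H^2}.$$
The commutator of $P$ with the mollifier, applied to $w$, obeys the same bound. Mollifying \eqref{2.2} and using $|\kappa|+|\nabla\kappa|\leq Cr_\alpha^{2d-5}$, we get
$$\|Pw_\alpha\|\leq C\big(\ell_\alpha^{-2}\|\gamma(u)\|+r_\alpha^{d-3}\ell_\alpha\|w\|_{H^2}+r_\alpha^{2d-5}\|v\|_{H^1}\big).$$
On an inner piece we use instead the pointwise bound
$$\omega|Pw|\leq Cr^{b+1}(|\nabla^2w|+|\nabla w|)\leq Ch^\beta(|\nabla^2w|+|\nabla w|).$$

Since $\sum\chi_\alpha=1$, we have
$$Pw^h=\sum\chi_\alpha Pw_\alpha+\sum[P,\chi_\alpha](w_\alpha-w).$$
Multiply the local bounds by the weights, use \eqref{4.9}, and sum the squares. The result is
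$$\|\omega Pw^h\|+\|\rho\nabla(w^h-w)\|+\||\Pi|(w^h-w)\|\leq C\big(h^{\beta-1}E_h(u)+\|v\|_{H^1}\big).$$
Now \eqref{4.8} follows from \eqref{4.7} for $w^h$ and from \eqref{2.1}.

\medskip\noindent\textbf{Step 3: removing the remainder.} We claim that there is $\epsilon_1>0$ such that, for small $h$ and $u$ supported in $S_{\epsilon_1}$,
\begin{equation}\label{4.10}
\mathcal N(u)\leq Ch^{\beta-1}E_h(u).
\end{equation}
In $B_\delta(z)$ we have $|\Pi|\leq Cr^{d-2}\leq Cr^{b+1}$. Hardy's inequality $\|r^bg\|\leq C\|r^{b+1}\nabla g\|$, applied to a cutoff of $w$, gives
\begin{equation}\label{4.11}
\||\Pi|w\|_{L^2(B_\epsilon(z))}\leq C\epsilon\,\mathcal N(u)\qquad\text{for }\epsilon\leq\delta/2 .
\end{equation}
In case (ii) we consider supports in $B_{2\delta'}(z)$, and the constant in \eqref{4.8} does not depend on $\delta'$. By \eqref{4.11} and the Poincar\'e inequality, the last two terms of \eqref{4.8} are at most $C\delta'\mathcal N(u)$. They are absorbed when $\delta'$ is small.

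In case (i), suppose that the claim fails. Then there are $h_n\to0$ and $u_n$ supported in $S_{1/n}$ with
$$\mathcal N(u_n)=1,\qquad h_n^{\beta-1}E_{h_n}(u_n)\to0 .$$
Along a subsequence, $v_n$ converges weakly in $H^1$ and $w_n$ converges weakly in $H^1_{loc}(M\setminus Z)$. The limit vanishes outside $\overline S$ and has zero strain. By (R) it is zero. Rellich's theorem and \eqref{4.11} now give $\|v_n\|+\||\Pi|w_n\|\to0$, which contradicts \eqref{4.8}.

\medskip\noindent\textbf{Step 4: the neighbourhood of a flat point.} This is the splitting argument of \cite{HR,H2}. Let $d_z\geq4$. Outside $B_{r_z}(z)$ the weight $\rho$ is at least $r_z^{b_z}=h^{\beta-1/d_z}$. So \eqref{4.10} gives
\begin{equation}\label{4.12}
\|\nabla w\|_{L^2(B_\delta(z)\setminus B_{Rr_z}(z))}\leq CR^{-b_z}h^{1/d_z-1}E_h(u),\qquad R\geq1 .
\end{equation}
Inside $B_{r_z}(z)$, the Poincar\'e inequality gives
$$\|\nabla w\|_{L^2(B_{r_z})}\leq C\big(\|\nabla w\|_{L^2(B_{2r_z}\setminus B_{r_z})}+r_z\|w\|_{H^2}\big)\leq Ch^{1/d_z-1}E_h(u).$$
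Away from the flat points of order at least four, $\rho$ is bounded below and \eqref{4.10} applies directly. Since $\beta\geq1/m$ and $\|w\|\leq C(\|\nabla w\|+\||\Pi|w\|)$, we conclude that
\begin{equation}\label{4.13}
\|u\|_{H^1}\leq Ch^{1/m-1}E_h(u).
\end{equation}

\medskip\noindent\textbf{Step 5: return to three dimensions.} Let $\phi\in V_h$. Extend it by zero over a neighbourhood of $\overline S$, and put
$$\mathcal E=h^{-1/2}\|e(\phi)\|_{L^2(\Omega_h)}.$$
Apply Korn's inequality on cells of diameter of order $h$, and glue the resulting skew matrices by a partition of unity. This is the linear version of the construction in \cite{FJM}; see \cite{LM}. It gives a field $\mathsf A$ of skew matrices on $M$, supported in $S_{Ch}$ and regarded as constant in $t$, such that
\begin{equation}\label{4.14}
h^{-1/2}\|\nabla\phi-\mathsf A\|_{L^2(\{|t|<h/2\})}+h\|\nabla\mathsf A\|\leq C\mathcal E .
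\end{equation}
Let $\bar u=v+\bar w\nu$ be the average of $\phi$ in $t$. For a tangent vector $\tau$, the derivative $\partial_\tau\bar u$ is the average of $\nabla\phi\,(I+t\Pi)\tau$. Since $t$ has mean zero,
\begin{equation}\label{4.15}
\|\nabla\bar u-\mathsf A|_{TM}\|\leq C\mathcal E,\qquad\text{and so}\qquad\|\gamma(\bar u)\|\leq C\mathcal E .
\end{equation}
A skew matrix is controlled by its restriction to a plane, so $\|\mathsf A\|\leq C(\|\bar u\|_{H^1}+\mathcal E)$. Put $G=\mathsf A^T\nu+\Pi v$. From $\partial_\tau\bar w=\nu\cdot\partial_\tau\bar u+\Pi(v,\tau)$ we obtain
$$\|\nabla\bar w-G\|+h\|G\|_{H^1}\leq C\big(\mathcal E+h\|\bar u\|_{H^1}\big).$$

Let $w$ be the mollification of $\bar w$ on the scale $h$, defined with a fixed finite partition of unity, and let $u=v+w\nu$. The last estimate bounds $\|w-\bar w\|_{H^1}$ and $h\|w\|_{H^2}$ by its own right-hand side. Therefore
$$E_h(u)+\|u-\bar u\|_{H^1}\leq C\big(\mathcal E+h\|\bar u\|_{H^1}\big).$$
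The field $u$ is supported in $S_{Ch}$, so \eqref{4.13} applies to it. The resulting term $Ch^{1/m}\|\bar u\|_{H^1}$ is absorbed for small $h$, and we get
\begin{equation}\label{4.16}
\|\bar u\|_{H^1}\leq Ch^{1/m-1}\mathcal E,\qquad E_h(u)+\|u-\bar u\|_{H^1}\leq C\mathcal E .
\end{equation}
By \eqref{4.14}, \eqref{4.15} and \eqref{4.16}, for every measurable $U\subset S$,
$$h^{-1/2}\|\nabla\phi\|_{L^2(\{x\in U,\ |t|<h/2\})}\leq C\big(\|\nabla w\|_{L^2(U)}+\mathcal N(u)+\mathcal E\big).$$
Taking $U=S$ proves the lower bound in \eqref{3.1}.

If $m\geq4$, then $\beta>1/m$. Hence $\mathcal N(u)$, the contributions of the flat points of lower order, and that of the rest of $S$ are all $o(h^{1/m-1})\mathcal E$. Thus \eqref{4.12} gives \eqref{3.2} with $b=\beta m-1>0$.

\subsection{The Ansatz}

As in \cite{HR,H2}, we concentrate a Kirchhoff-like field at a flat point $z$ of order $m$. Take $0\neq W\in C_c^\infty(\R^2)$ and put
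\begin{equation}\label{4.17}
\ell=h^{1/m},\qquad w(x)=W(x/\ell),\qquad\phi=w\nu-t\nabla w .
\end{equation}
Then $\phi\in V_h$ for small $h$, and
$$\nabla\phi=\nu\otimes\nabla w-\nabla w\otimes\nu+O\big(|\Pi||w|+h|\nabla^2w|+h|\nabla w|\big).$$
On the support of $w$, the error is $O(\ell^{m-2}+h\ell^{-2})=O(\ell^{m-2})$. Hence
$$\|e(\phi)\|^2_{L^2(\Omega_h)}\leq Ch\,\ell^{2m-2},\qquad\|\nabla\phi\|^2_{L^2(\Omega_h)}\sim h .$$
This gives $K(h)\leq Ch^{2-2/m}$ and completes the proof of Theorem~\ref{th:main}. \qed

\subsection{The hypotheses and the buckling load}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $u$ be as in (R). Near any point of $M\setminus Z$, choose three independent directions $e$ that are not tangent to $M$. Each component $u\cdot e$ solves an equation \eqref{2.3}.

Suppose that $M$ is analytic. By Theorem~\ref{th:prop}(ii), the analytic wave front set of $u$ over $M\setminus Z$ is a union of rays. It is empty outside $\overline S$, and so by (N) it is empty everywhere. Thus $u$ is analytic on the connected set $M\setminus Z$ and vanishes on an open subset. Hence $u=0$.

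(i) There are no rays over $\overline S\setminus Z$, so (N) holds. The equations \eqref{2.3} are elliptic off $Z$ in a neighbourhood of $\overline S$, and unique continuation gives (R).

(ii) The surface is analytic, and its rays are those of $p_0$. We use Step 1 of Lemma~\ref{lem:mult}. Every orbit of $V$ is a zero of $V$, or tends to a sink, or is periodic. In the first two cases $\dot t=q_\tau$ has a nonzero limit, which is positive at a sink. In the third case $\Delta t\neq0$. So along every ray $r\to\infty$ in one time direction, and (N) holds.

(iii) A minimal surface is analytic. At a flat point, $f_d$ is a nonzero harmonic polynomial, so $\det\nabla^2f_d<0$ away from the origin and the point is nondegenerate. The asymptotic curves are the horizontal and vertical trajectories of a holomorphic quadratic differential, a constant multiple of the Hopf differential, whose zeros are the flat points. On a simply connected surface, each end of a trajectory either tends to a zero or leaves every compact set, and no trajectory begins and ends at the same zero \cite[\S\S14--15]{St}. The hypothesis therefore gives (N).
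\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\sigma_h$ is uniformly bounded, $\lambda_{cl}\geq cK(h)$. For the upper bound we use \eqref{4.17}. Because $\sigma_0\nu(z)=0$, the denominator in $\lambda_{cl}$ equals
$$-h\int_{\R^2}\sigma_0(\nabla W,\nabla W)+o(h).$$
The integral is negative if $W$ oscillates fast enough in an eigendirection of $\sigma_0$ with negative eigenvalue. The numerator is at most $Ch^{3-2/m}$.
\end{proof}

\appendix
\section{Explicit multipliers for flat points of order three}

We prove Theorem~\ref{th:loc} for $d=3$. A linear change of variables preserves the form of $P_0$ up to a constant factor, and changes the norms in \eqref{3.3} by bounded factors. A nondegenerate cubic has no repeated factor. So it suffices to consider two normal forms. In each we give a field $X$, homogeneous of degree zero, for which the form \eqref{4.3} satisfies $Q_0(\xi)\geq\frac12|\xi|^2$.

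\medskip\noindent\textbf{One real factor.} Here $f_3=(x_1^3+x_2^3)/6$ and $a_0=\operatorname{diag}(x_2,x_1)$. For $X=(1,1)$ we get $Q_0(\xi)=\frac12|\xi|^2$.

\medskip\noindent\textbf{Three real factors.} Here $f_3=(x_1^3-3x_1x_2^2)/6$ is the monkey saddle. Put
$$a_0=\begin{pmatrix}-x_1&x_2\\x_2&x_1\end{pmatrix},\qquad X=(\cos2\theta,-\sin2\theta),\qquad Y=(\sin2\theta,\cos2\theta).$$
We have $\partial_\theta X=-2Y$ and $a_0e_\theta=rY$, so that
$$-a_0^{ik}\partial_kX^j=2Y^iY^j .$$
Also $\dv X=-2r^{-1}\cos3\theta$, which gives
$$(\dv X)\,a_0+X\cdot\nabla a_0=\begin{pmatrix}\cos4\theta&-\sin4\theta\\-\sin4\theta&-\cos4\theta\end{pmatrix}=X\otimes X-Y\otimes Y .$$
Since $X$ and $Y$ are orthonormal,
$$Q_0(\xi)=\tfrac12(X\cdot\xi)^2+\tfrac32(Y\cdot\xi)^2\geq\tfrac12|\xi|^2 .$$

\medskip
In both cases $Q-Q_0=O(r)|\xi|^2$ by \eqref{4.1}. The identity \eqref{4.2} with $\psi=0$ holds for all $w\in C_c^\infty(B_\delta)$, because the boundary terms on the circle $r=\epsilon$ are $O(\epsilon^2)$. For small $\delta$ we obtain
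$$\tfrac14\|\nabla w\|^2\leq\int Pw\;X\cdot\nabla w\leq C\|Pw\|\,\|\nabla w\| .$$
By density, this proves \eqref{3.3} with $b=0$. \qed

\end{document}
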